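\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{qst}[thm]{Question}

\newcommand{\gbs}{{}^{\kappa}\kappa}
\newcommand{\Mk}{\mathcal M_\kappa}
\newcommand{\bk}{\mathfrak b_\kappa}
\newcommand{\dk}{\mathfrak d_\kappa}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathbf V}
\newcommand{\bs}{\bar\sigma}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}

\title{\sc Short Scales and the Meagre Ideal\\ at the First Inaccessible Cardinal}
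\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from an inaccessible limit of supercompact cardinals, we show that $\cov(\Mk)<\bk$ is consistent when $\kappa$ is the first strongly inaccessible cardinal. In our model a product of regular cardinals below $\kappa$ has a dominating family of size less than $\dk$. This solves a problem of Ros{\l}anowski in its existential form, and shows that $\diamondsuit_\kappa$ cannot be dropped from his theorem on non-Mahlo cardinals. The proof uses a $\kappa^+$-c.c.\ and $\gbs$-bounding relative of Gitik's forcing with overlapping extenders.
\end{abstract}

\section{Introduction}

The covering number of the meagre ideal is at most the dominating number, and on the classical Baire space it is easy to make this inequality strict. One adds unbounded reals while avoiding Cohen reals, for instance by iterating Laver or Miller forcing.

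For a strongly inaccessible cardinal $\kappa$, the middle part of the Cicho\'n diagram carries over to the generalised Baire space $\gbs$, see \cite{BBFM}. Separating $\cov(\Mk)$ from $\dk$ is much harder here, since the usual ways of adding unbounded $\kappa$-reals also add $\kappa$-Cohen reals. Answering a question of Matet, Shelah \cite{Sh} obtained $\cov(\Mk)<\dk$ for a supercompact cardinal $\kappa$. He keeps $\cov(\Mk)$ small by means of a short scale in a product $\prod_{\alpha<\kappa}b(\alpha)$ of regular cardinals below $\kappa$. In the notation of van der Vlugt \cite{vdV}, the bounded dominating number $\dk^b$ is smaller than $\dk$.

At small inaccessible cardinals there is a combinatorial obstruction. Ros{\l}anowski \cite[Theorem 1.5]{Ro} proved that if $\kappa$ is not Mahlo and $\diamondsuit_\kappa$ holds, then $\dk\leq\dk^b$ for every strictly increasing sequence $b$ of regular cardinals with $b(\alpha)>\alpha$. His proof gives the same lower bound for the smaller anti-avoidance numbers $\dk^{b,h}$. He then asked \cite[Problem 1.6(2)]{Ro} whether, at the first inaccessible cardinal, $\dk^{b,h}<\dk$ is consistent for all, or for some, such sequences $b$ and $h$.

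We prove that it is consistent for some $b$, and for all $h\leq b$ at once. More precisely, for regular cardinals $\kappa^+<\nu<\lambda$ with $\lambda^\kappa=\lambda$, we obtain a model in which $\kappa$ is the first inaccessible cardinal and
\[
\kappa^+=\cov(\Mk)=\dk^b\;<\;\bk=\dk=\nu\;<\;\non(\Mk)=2^\kappa=\lambda .
\]
We do not settle the version of the problem for all $b$.

The closest earlier construction is due to Ben-Neria \& Zhang \cite{BZ}, who used Gitik's overlapping extenders \cite{Gi19} to make $\diamondsuit_\kappa$ fail without adding fast clubs. From Gitik's forcing we take the idea that a choice at one level reflects all lower levels to a small forcing. The conditions of that forcing fix Cohen information at all levels at once, whereas we need the $\kappa^+$-c.c.\ over a ground model in which $\dk$ is large. We therefore let ultrafilters supply the Cohen information. For this we use the device, known from work of Gitik (see \cite{BGH}), of deriving from a supercompact embedding an ultrafilter that contains every dense open subset of a closed forcing. Measuring small partial maps of the coordinates follows Merimovich \cite{Me}, and the proof of the Prikry property follows the pattern for Magidor and Radin forcing in \cite{Gi10}.

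Section \ref{s:notation} fixes notation and records what a scale says about the meagre ideal. In section \ref{s:systems} we construct the ultrafilters, and in section \ref{s:forcing} we define the forcing notion and prove its Prikry property. Section \ref{s:model} analyses the generic extension and proves the main theorem. Section \ref{s:discussion} lists some remaining questions.

\section{Notation \& Preliminaries}\label{s:notation}

Throughout, inaccessible means strongly inaccessible, and $\kappa$ is inaccessible. A property holds for \textbf{almost all} $\alpha<\kappa$ if it holds on a final segment of $\kappa$, and $f<^*g$ means that $f(\alpha)<g(\alpha)$ for almost all $\alpha$. We write $\bk$ and $\dk$ for the unbounding and dominating numbers of $(\gbs,<^*)$. The ideal $\Mk$ consists of the unions of $\kappa$ many nowhere dense subsets of $\gbs$, in the topology generated by initial segments. We have
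\[
\kappa^+\leq\add(\Mk)\leq\cov(\Mk)\quad\text{and}\quad\non(\Mk)\leq\cof(\Mk)\leq2^\kappa .
\]
In forcing, $q\leq p$ means that $q$ is stronger. An ordering is $\mu^+$-closed if descending sequences of length at most $\mu$ have lower bounds.

\subsection{Bounded Spaces \& Scales}

As in \cite{Ro}, let $\mathcal R^+_\kappa$ be the set of strictly increasing $b\in\gbs$ such that each $b(\alpha)$ is an infinite regular cardinal above $\alpha$. We write $\prod b=\prod_{\alpha<\kappa}b(\alpha)$. The following two cardinals are from \cite{vdV}, where the relations are included in the notation.
\begin{itemize}
\item $\dk^b$ is the least size of a $<^*$-cofinal subset of $\prod b$.
\item For $h\leq b$, the number $\dk^{b,h}$ is the least size of a set $F\subseteq\prod b$ such that for every $\varphi\in\prod_{\alpha<\kappa}[b(\alpha)]^{<h(\alpha)}$ some $f\in F$ has $f(\alpha)\notin\varphi(\alpha)$ for almost all $\alpha$.
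\end{itemize}
A \textbf{scale} is a $<^*$-increasing and $<^*$-cofinal sequence.

\begin{lmm}\label{l:scale}
Let $b\in\mathcal R^+_\kappa$, and suppose that $\prod b$ has a scale of regular length $\theta$. Then $\dk^{b,h}\leq\dk^b=\theta$ for all $h\leq b$, and $\cov(\Mk)\leq\theta\leq\non(\Mk)$.
\end{lmm}
\begin{proof}
Clearly $\dk^b=\theta$. Each set $\varphi(\alpha)$ as above is bounded in the regular cardinal $b(\alpha)$, so a cofinal family witnesses $\dk^{b,h}\leq\dk^b$.

Let $\langle f_\gamma\mid\gamma<\theta\rangle$ be the scale. Let $N_\gamma$ be the set of $x\in\gbs$ with $x(\alpha)\notin[f_\gamma(\alpha),b(\alpha))$ for almost all $\alpha$. These sets are $\kappa$-meagre, increase with $\gamma$, and cover $\gbs$. As $\theta$ is regular, every set of size less than $\theta$ is contained in one of them.
\end{proof}

\subsection{The Supercompact Cardinals}

From now on $\langle\sigma_\alpha\mid\alpha<\kappa\rangle$ is a sequence of supercompact cardinals below $\kappa$ such that $\bs_\alpha<\sigma_\alpha$, where
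\[
\bs_\alpha=\sup(\{\omega\}\cup\{\sigma_\beta\mid\beta<\alpha\})\qquad\text{for }\alpha\leq\kappa .
\]
Thus $\alpha\leq\bs_\alpha$ and $\bs_\kappa=\kappa$. We make no assumption on $2^\kappa$.

\section{Systems of Ultrafilters}\label{s:systems}

A system has a set of coordinates and one ultrafilter for each level below its height. The ultrafilter at level $\beta$ measures maps from the coordinates to those of a small system of height $\beta$.

\begin{dfn}\label{d:system}
We define \textbf{systems} of height $\delta\leq\kappa$ by recursion on $\delta$. Such a system is a pair $S=\langle\lambda_S,\langle U^S_\beta\mid\beta<\delta\rangle\rangle$ satisfying (U1)--(U4) below, where $\lambda_S\geq\bs_\delta$ is an ordinal. We put $\hgt(S)=\delta$ and $\mu_S=2^{2^{|\lambda_S|}}$. For $\beta<\kappa$, let $\Sigma_\beta$ be the set of systems of height $\beta$ in $V_{\sigma_\beta}$.

Let $\beta<\delta$. For $T\in\Sigma_\beta$, let $\CC(S,T)$ be the set of partial functions from $\lambda_S$ to $\lambda_T$ of size at most $\mu_T$, ordered by reverse inclusion. A \textbf{$\beta$-seed} for $S$ is a triple $s=(T_s,e_s,c_s)$ such that
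\[
T_s\in\Sigma_\beta,\qquad e_s:\lambda_{T_s}\to\lambda_S\text{ is strictly increasing},\qquad e_s^{-1}\subseteq c_s\in\CC(S,T_s).
\]
These notions depend on $S$ only through $\lambda_S$. The seed $s$ \textbf{covers} a set $x$ if $x\subseteq\ran(e_s)$. If $\eta<\beta$, $t$ is an $\eta$-seed for $T_s$, and $A$ is a set of $\eta$-seeds for $S$, we put
\[
s\cdot t=(T_t,\ e_s\circ e_t,\ c_t\circ e_s^{-1}),\qquad A/s=\{t\mid s\cdot t\in A\}.
\]
Note that $s\cdot t$ is an $\eta$-seed for $S$.

We require that $U^S_\beta$ is an ultrafilter on the $\beta$-seeds for $S$ with the following properties, where ``a.e.'' refers to $U^S_\beta$.
\begin{itemize}
\item[(U1)] It is $\sigma_\beta$-complete, and for each $\gamma<\lambda_S$, a.e.\ seed covers $\{\gamma\}$.
\item[(U2)] If $x_s\subseteq\ran(e_s)$ and $|x_s|\leq\bs_\beta$ for a.e.\ $s$, then $s\mapsto x_s$ is constant a.e.
\item[(U3)] Let $\eta<\beta$. If $A\in U^S_\eta$, then $A/s\in U^{T_s}_\eta$ a.e. Conversely, if $B_s\in U^{T_s}_\eta$ a.e., then there is $A\in U^S_\eta$ with $A/s=B_s$ a.e.
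\item[(U4)] If $D_T\subseteq\CC(S,T)$ is dense open for each $T\in\Sigma_\beta$, then $c_s\in D_{T_s}$ a.e.
\end{itemize}
\end{dfn}

We will use the following observations without mention. We have $|\Sigma_\beta|\leq\sigma_\beta$, and $2^{\mu_T}<\sigma_\beta$ for $T\in\Sigma_\beta$. The forcing $\CC(S,T)$ is $\mu_T^+$-closed, and by the $\Delta$-system lemma its antichains have size at most $2^{\mu_T}$. By (U1), each subset of $\lambda_S$ of size less than $\sigma_\beta$ is covered by a.e.\ $\beta$-seed. We have $A/(s\cdot t)=(A/s)/t$. Finally, a seed $r$ for $S$ of lower level than $s$ has the form $s\cdot t$ if and only if $s$ covers $\dom(c_r)$.

\begin{lmm}\label{l:exist}
For every ordinal $\rho\geq\kappa$ there is a system $S$ of height $\kappa$ with $\lambda_S=\rho$ that also satisfies:
\begin{itemize}
\item[(U5)] If $\theta$ is regular, $\kappa<\theta<\rho$ and $\beta<\kappa$, then for a.e.\ $\beta$-seed $s$ the value $c_s(\theta)$ is a regular cardinal above $\bs_\beta$.
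\end{itemize}
\end{lmm}
\begin{proof}
Let $\mu=2^{2^{|\rho|}}$. We define $U_\beta$ by recursion, so assume that $R=\langle\rho,\langle U_\eta\mid\eta<\beta\rangle\rangle$ is a system. Let $j:\V\to M$ be elementary with critical point $\sigma_\beta$, such that $j(\sigma_\beta)>\mu$ and ${}^\mu M\subseteq M$. The embedding fixes $\langle\sigma_\eta\mid\eta<\beta\rangle$. The system $R$, and all objects over which (U1)--(U4) quantify for $R$, lie in $H(\mu^+)\subseteq M$. Hence $R\in j(\Sigma_\beta)$, and $M$ computes $\mu_R=\mu$.

Let $\CC$ be the forcing of partial functions from $j(\rho)$ to $\rho$ of size at most $\mu$. It is the same in $M$ as in $\V$, and it is $\mu^+$-closed. There are at most $\mu$ families $D=\langle D_T\mid T\in\Sigma_\beta\rangle$ as in (U4), and each $j(D)_R$ is dense open in $\CC$. Choose $c\supseteq(j\restriction\rho)^{-1}$ in all of these sets, and put
\[
s^*=(R,\ j\restriction\rho,\ c),\qquad U_\beta=\{A\mid s^*\in j(A)\}.
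\]
Then (U1) and (U4) are immediate. A subset of $j[\rho]$ of size at most $\bs_\beta$ has the form $j[x]=j(x)$, which gives (U2).

If $t$ is an $\eta$-seed with $\eta<\beta$, then $j(T_t)=T_t$ and $|c_t|<\sigma_\beta$, so $j(t)=s^*\cdot t$. Therefore $j(A)/s^*=A$ for every set $A$ of $\eta$-seeds. This gives the first half of (U3). For the second half take $A=j(s\mapsto B_s)(s^*)$, which belongs to $U^R_\eta=U_\eta$. Lastly, (U5) holds because $c(j(\theta))=\theta$.
\end{proof}

\section{The Forcing Notion}\label{s:forcing}

In this section $S$ is an arbitrary system, and $T\in\Sigma_{\hgt(T)}$ has smaller height. We call $\beta$ \textbf{intermediate} if $\hgt(T)<\beta<\hgt(S)$, and we call the members of $\Sigma_\beta$ for such $\beta$ intermediate systems.

\subsection{Blocks \& Conditions}

\begin{dfn}
A \textbf{block} from $T$ to $S$ is a pair $u=(c,\langle A_\beta\mid\beta\text{ intermediate}\rangle)$, where $c\in\CC(S,T)$ and $A_\beta\in U^S_\beta$, such that for every $s\in A_\beta$:
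\begin{itemize}
\item $s$ covers $\dom(c)$, and
\item $A_\eta/s\in U_\eta^{T_s}$ for all intermediate $\eta<\beta$.
\end{itemize}
We regard $T$ and $S$ as part of the data. We call $c$ the \textbf{Cohen part} of $u$, and the members of $A_\beta$ the \textbf{$\beta$-seeds of $u$}. For blocks from $T$ to $S$, write $(c',\vec A')\leq^*(c,\vec A)$ if $c'\supseteq c$ and $A'_\beta\subseteq A_\beta$ for all $\beta$.
\end{dfn}

\begin{lmm}\label{l:prune}
Given $c\in\CC(S,T)$ and sets $A_\beta\in U^S_\beta$, there is a block $(c,\vec A')$ with $A'_\beta\subseteq A_\beta$ for all $\beta$. Consequently $\leq^*$ is $\mu_T^+$-closed on the blocks from $T$ to $S$, and two such blocks with compatible Cohen parts have a common $\leq^*$-extension.
\end{lmm}
\begin{proof}
Recursively, let $A'_\beta$ be the set of $s\in A_\beta$ that cover $\dom(c)$ and have $A'_\eta/s\in U^{T_s}_\eta$ for all intermediate $\eta<\beta$. This set is in $U^S_\beta$ by (U1) and (U3). For the consequences, take the union of the Cohen parts and intersect the sets, using $\mu_T<\sigma_\beta$.
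\end{proof}

A $\beta$-seed $s$ of $u=(c,\vec A)$ \textbf{splits} $u$ into
\begin{align*}
u^-_s&=(c\circ e_s,\ \langle A_\eta/s\mid\hgt(T)<\eta<\beta\rangle),\\
u^+_s&=(c_s,\ \langle A^s_\eta\mid\beta<\eta<\hgt(S)\rangle),\qquad\text{where }A^s_\eta=\{r\in A_\eta\mid r\text{ covers }\dom(c_s)\}.
\end{align*}
Here $u^-_s$ is a block from $T$ to $T_s$, because the requirements on $t\in A_\eta/s$ follow from those on $s\cdot t\in A_\eta$. Also $u^+_s$ is a block from $T_s$ to $S$. Indeed, if $r\in A^s_\eta$ and $\beta<\xi<\eta$, then $A^s_\xi/r$ consists of the members of $A_\xi/r$ that cover $e_r^{-1}[\dom(c_s)]$, and this set is in $U^{T_r}_\xi$ by (U1). Splitting is monotone: if $v\leq^*u$ and $s$ is a seed of $v$, then $v^-_s\leq^*u^-_s$ and $v^+_s\leq^*u^+_s$.

\begin{dfn}
A condition in $\PP(T,S)$ is a sequence $p=\langle u_0,\dots,u_n\rangle$ such that $u_i$ is a block from $R_i$ to $R_{i+1}$. Here $R_0=T$, $R_{n+1}=S$, and $R_1,\dots,R_n$ are intermediate systems of increasing heights. We say that the systems $R_i$ and their heights \textbf{occur} in $p$. A block is identified with the corresponding condition of length one.

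A \textbf{direct extension} $q\leq^*p$ replaces each block of $p$ by a $\leq^*$-extension. If $s$ is a seed of a block $u$ of $p$, then $p[s]$ is the result of replacing $u$ by $u^-_s,u^+_s$. We let $q\leq p$ if $q\leq^*p[s_1]\cdots[s_m]$ for some $m\geq0$ and some seeds $s_1,\dots,s_m$.
\end{dfn}

The relation $\leq$ is transitive, since splitting is monotone.

\begin{lmm}\label{l:order}
If $q\leq p$, then the splittings that witness this can be performed in any prescribed order of their levels. In particular, if an intermediate $\beta$ does not occur in $p$, then the conditions $p[s]$, for $s$ a $\beta$-seed of the relevant block, are predense below $p$.
\end{lmm}
\begin{proof}
It suffices to interchange two consecutive splittings. This is trivial unless both levels $\eta<\beta$ belong to the same block $u=(c,\vec A)$.

Splitting first at $\beta$ means choosing $s\in A_\beta$ and then $t\in A_\eta/s$. Splitting first at $\eta$ means choosing $r\in A_\eta$ and then $s\in A_\beta$ covering $\dom(c_r)$. The equation $r=s\cdot t$ gives a bijection between these two kinds of choices. In both orders the lowest block is $u^-_r$, and the middle block is
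\[
\big(c_t,\ \langle\{t'\in A_\xi/s\mid t'\text{ covers }\dom(c_t)\}\mid\eta<\xi<\beta\rangle\big).
\]
The highest block is $u^+_s$ in both orders, because $\dom(c_r)\subseteq\ran(e_s)\subseteq\dom(c_s)$.

For the last statement, extend a given $q\leq p$ so that $\beta$ occurs, and move the splitting at $\beta$ to the front.
\end{proof}

\begin{lmm}\label{l:cc}
\leavevmode
\begin{enumerate}
\item[(i)] For an intermediate system $R$, concatenation is an isomorphism from $\PP(T,R)\times\PP(R,S)$ onto the open set of conditions in which $R$ occurs.
\item[(ii)] $|\PP(T,S)|\leq\mu_S$.
\item[(iii)] $\PP(T,S)$ has the $\bs_{\hgt(S)}^{\,+}$-c.c.
\end{enumerate}
\end{lmm}
\begin{proof}
Extensions act on each block separately, which gives (i).

If the last block of a condition starts at $R$, then $R$ and the preceding blocks lie in $V_{\sigma_{\hgt(R)}}$. So there are at most $\bs_{\hgt(S)}\leq|\lambda_S|$ possibilities for these data. There are at most $2^{|\lambda_S|}$ seeds for $S$, and hence at most $\mu_S$ last blocks. This gives (ii).

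By Lemma \ref{l:prune}, two conditions that share these data are compatible whenever their last Cohen parts are. Antichains of $\CC(S,R)$ have size less than $\sigma_{\hgt(R)}\leq\bs_{\hgt(S)}$, and (iii) follows.
\end{proof}

\subsection{The Prikry Property}

Property (U4) allows us to meet dense sets above all levels simultaneously, merely by shrinking sets of seeds.

\begin{lmm}\label{l:capture}
Let $u$ be a block from $T$ to $S$. For each intermediate system $R$, let $E_R$ be a $\leq^*$-dense set of blocks from $R$ to $S$. Then there are $v\leq^*u$ and sets $F_R\subseteq E_R$ such that:
\begin{enumerate}
\item[(i)] distinct members of $F_R$ have incompatible Cohen parts, so $|F_R|<\sigma_{\hgt(R)}$;
\item[(ii)] for every seed $s$ of $v$ there is $x\in F_{T_s}$ with $v^+_s\leq^*x$.
\end{enumerate}
\end{lmm}
\begin{proof}
By Lemma \ref{l:prune}, the Cohen parts of members of $E_R$ are dense in $\CC(S,R)$. Choose $F_R$ as in (i) whose Cohen parts form a maximal antichain, and let $D_R$ be the set of extensions of these Cohen parts.

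At level $\beta$, keep those seeds $s$ of $u$ that have $c_s\in D_{T_s}$ and are $\beta$-seeds of every member of every $F_R$ with $\hgt(R)<\beta$. There are at most $\bs_\beta$ such members. So by (U1) and (U4) we have kept a.e.\ seed. Now apply Lemma \ref{l:prune}.
\end{proof}

\begin{thm}\label{t:prikry}
Let $u$ be a block from $T$ to $S$, and force with $\PP(T,S)$.
\begin{enumerate}
\item[(i)] Every statement is decided by some $v\leq^*u$.
\item[(ii)] If $\tau$ names an ordinal, then there are $v\leq^*u$ and a set $Z$ with $|Z|<\kappa$ such that $v\Vdash\tau\in Z$.
\end{enumerate}
\end{thm}
\begin{proof}
We prove both parts together. For (i), let $\tau$ name the truth value of the statement, and let $\mathcal Z=\{\{0\},\{1\}\}$. For (ii), let $\mathcal Z$ be the class of sets of ordinals of size less than $\kappa$. A condition \textbf{settles} $\tau$ if it forces $\tau\in Z$ for some $Z\in\mathcal Z$. It is \textbf{good} if it has a direct extension that settles $\tau$.

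\medskip\noindent\textit{Claim.} Let $q=q_0\cat w$, where $w$ is a block from $T'$ to $S$ and $q_0$ may be empty, and let $\hgt(T')<\beta<\hgt(S)$. If $q[s]$ is good for a.e.\ $\beta$-seed $s$, then $q$ is good.

\medskip
For $R$ intermediate between $T'$ and $S$, let $E_R$ be the set of blocks $x$ from $R$ to $S$ such that for all $p\in\PP(T,R)$:
\[
\text{if }p\cat x'\text{ settles }\tau\text{ for some }x'\leq^*x,\text{ then }p\cat x\text{ settles }\tau .
\]
There are at most $\mu_R$ conditions $p$ to consider, and $\leq^*$ is $\mu_R^+$-closed on these blocks. So $E_R$ is $\leq^*$-dense. Let $w'\leq^*w$ and the sets $F_R$ be given by Lemma \ref{l:capture}.

For a.e.\ $\beta$-seed $s$, choose $p_s\cat y_s\leq^*q[s]$ that settles $\tau$, where $y_s\leq^*w^+_s$. Choose also $x_s\in F_{T_s}$ with $(w')^+_s\leq^*x_s$. The Cohen part of $y_s$ extends $c_s$, which extends the Cohen part of $x_s$. Hence $y_s$ and $x_s$ have a common $\leq^*$-extension, and by the definition of $E_{T_s}$ the condition $p_s\cat x_s$ settles $\tau$.

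There is a single $Z\in\mathcal Z$ such that $p_s\cat x_s\Vdash\tau\in Z$ for a.e.\ $s$. In case (i) this holds because $\mathcal Z$ has two members. In case (ii) there are at most $\sigma_\beta$ different conditions $p_s\cat x_s$, and we take the union of one witness for each.

Write $p_s=q_s\cat(d_s,\vec B^s)$, where $q_s\leq^*q_0$ and $(d_s,\vec B^s)\leq^*w^-_s$. We now stabilise these data.
\begin{itemize}
\item By completeness, $q_s$ has a constant value $q_1$ a.e.
\item The domain of $d_s\circ e_s^{-1}$ is a subset of $\ran(e_s)$ of size at most $\mu_{T'}\leq\bs_\beta$, so it is constant a.e.\ by (U2). By completeness, the function itself has a constant value $d$ a.e. This $d$ extends the Cohen part of $w$. We may assume that $w'$ has the same Cohen part as $w$, as it does in the proof of Lemma \ref{l:capture}.
\item By (U3) and completeness, there are $B_\eta\in U^S_\eta$, for $\hgt(T')<\eta<\beta$, such that a.e.\ $s$ satisfies $B_\eta/s=B^s_\eta$ for all these $\eta$.
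\end{itemize}
By Lemma \ref{l:prune} there is $w''\leq^*w'$ with Cohen part $d$, whose $\eta$-seeds lie in $B_\eta$ for $\eta<\beta$, and whose $\beta$-seeds have all the properties above. For every $\beta$-seed $s$ of $w''$ we have $(q_1\cat w'')[s]\leq^*p_s\cat x_s$. By Lemma \ref{l:order}, $q_1\cat w''\Vdash\tau\in Z$. This proves the claim.

\medskip
Suppose now that $u$ is not good. Call a finite sequence $\vec t$ of seeds for $S$ of increasing levels \textbf{bad} if the iterated splitting $u[\vec t\,]$ is defined and not good. The empty sequence is bad. By the claim, if $\vec t$ is bad and $\beta$ is an intermediate level above those of $\vec t$, then $\vec t\cat s$ is bad for a.e.\ $\beta$-seed $s$.

Let $x(\vec t)$ be the union of the sets $\dom(c_t)$ for $t$ in $\vec t$. Let $A'_\beta$ be the set of $\beta$-seeds $s$ such that $\vec t\cat s$ is bad for every bad $\vec t$ with levels below $\beta$ for which $s$ covers $x(\vec t)$. Then $A'_\beta\in U^S_\beta$. Otherwise a.e.\ $s$ has a counterexample $\vec t_s$. By (U2) the set $x(\vec t_s)$ is constant a.e. At most $2^{\bs_\beta}<\sigma_\beta$ sequences with levels below $\beta$ give the same set, so $\vec t_s$ is constant a.e. This contradicts the previous paragraph.

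Take $v\leq^*u$ whose $\beta$-seeds lie in $A'_\beta$ for all $\beta$. By induction on its length, every $\vec t$ of increasing levels for which $v[\vec t\,]$ is defined is bad. However, some $q\leq v$ settles $\tau$. By Lemma \ref{l:order} we have $q\leq^*v[\vec t\,]\leq^*u[\vec t\,]$ for such a sequence $\vec t$. Then $u[\vec t\,]$ is good, a contradiction.
\end{proof}

\begin{crl}\label{c:reduce}
Let $R$ be an intermediate system. Let $\dot Y$ be a $\PP(T,S)$-name for a set of ordinals, and $\dot g$ a name for a function from $\kappa$ to the ordinals. The blocks $x$ from $R$ to $S$ with either of the following properties form a $\leq^*$-dense set.
\begin{enumerate}
\item[(i)] There is a $\PP(T,R)$-name $\dot Y_x\in V_\kappa$ such that $p\cat x\Vdash\dot Y\cap\mu_R=\dot Y_x$ for all $p\in\PP(T,R)$.
\item[(ii)] There is a set $Z_x$ of size less than $\kappa$ such that $p\cat x\Vdash\dot g[\mu_R]\subseteq Z_x$ for all $p\in\PP(T,R)$.
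\end{enumerate}
\end{crl}
\begin{proof}
Let $\dot H$ name the generic filter on $\PP(R,S)$. There are $\mu_R$ pairs $(p,\xi)\in\PP(T,R)\times\mu_R$, so by closure we may apply Theorem \ref{t:prikry} once for each pair.

For (i), let $x$ decide all statements $\psi(p,\xi)$: ``there is $q\in\dot H$ with $p\cat q\Vdash\xi\in\dot Y$''. Put $\dot Y_x=\{(\check\xi,p)\mid x\Vdash\psi(p,\xi)\}$.

For (ii), let $\tau(p,\xi)$ name the ordinal $\zeta$ such that $p\cat q\Vdash\dot g(\xi)=\zeta$ for some $q\in\dot H$, or $0$ if there is none. Let $x$ force each $\tau(p,\xi)$ into a set of size less than $\kappa$, and let $Z_x$ be the union of these sets.
\end{proof}

\begin{crl}\label{c:nosubsets}
$\PP(T,S)$ adds no subsets of $\mu_T$.
\end{crl}
\begin{proof}
We show that every condition $q$ has an extension deciding a given name $\dot Y$ for a subset of $\mu_T$. We use induction on the length of $q$, for all $S$ at once. For a single block, use Theorem \ref{t:prikry}(i) and closure. If $q=p\cat u$, where $u$ is a block from $R$ to $S$, take $x\leq^*u$ as in Corollary \ref{c:reduce}(i). Since $\mu_T\leq\mu_R$, it remains to extend $p$ in $\PP(T,R)$ so as to decide $\dot Y_x\cap\mu_T$, which is possible by the induction hypothesis.
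\end{proof}

\section{The Generic Extension}\label{s:model}

Fix a cardinal $\lambda>\kappa$, and let $S$ be given by Lemma \ref{l:exist} with $\lambda_S=\lambda+1$. Let $T_0$ be the system of height $0$ with $\lambda_{T_0}=\omega$. We force with $\PP=\PP(T_0,S)$, which has the $\kappa^+$-c.c.\ by Lemma \ref{l:cc}.

Let $G$ be $\PP$-generic. For each $\alpha\leq\kappa$, exactly one system $T_\alpha$ of height $\alpha$ occurs in members of $G$. For $0<\alpha<\kappa$, let $G_\alpha$ be the induced generic filter on $\PP(T_0,T_\alpha)$.

If $\alpha<\beta\leq\kappa$ both occur in $p\in G$, then composing the Cohen parts of the blocks between them gives a partial map from $\lambda_{T_\beta}$ to $\lambda_{T_\alpha}$. This map can only grow when $p$ is extended, since a splitting replaces $c$ by $(c\circ e_s)\circ c_s\supseteq c$. By Lemma \ref{l:prune} and genericity, the union of these maps is a total function
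\[
\pi_{\beta\alpha}:\lambda_{T_\beta}\to\lambda_{T_\alpha}.
\]
By Lemma \ref{l:order}, if $p\in G$ and $\alpha$ is an intermediate level of its last block, then $p[s]\in G$ for some $\alpha$-seed $s$ of that block. In this case $T_\alpha=T_s$ and $c_s\subseteq\pi_{\kappa\alpha}$.

\subsection{Inaccessible Cardinals}

\begin{lmm}\label{l:bounding}
In $\V[G]$ the cardinal $\kappa$ is inaccessible, and every member of $\gbs$ is dominated by one from $\V$.
\end{lmm}
\begin{proof}
Let $\dot g$ name a function from $\kappa$ to $\kappa$, and let $p\cat u$ be a condition with last block $u$. Apply Lemma \ref{l:capture} to $u$ and the dense sets from Corollary \ref{c:reduce}(ii), obtaining $v$ and the sets $F_R$. For each intermediate level $\alpha$ of $u$ put
\[
Z_\alpha=\bigcup\{Z_x\mid R\in\Sigma_\alpha,\ x\in F_R\}.
\]
Then $|Z_\alpha|<\kappa$. Since $\alpha<\mu_R$ for $R\in\Sigma_\alpha$, Lemma \ref{l:order} gives $p\cat v\Vdash\dot g[\alpha+1]\subseteq Z_\alpha$. It follows that $\kappa$ remains regular and that $\PP$ is $\gbs$-bounding.

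By Lemma \ref{l:cc} we have $\V[G]=\V[H][G_\alpha]$, where $H$ is generic for $\PP(T_\alpha,S)$. A nice $\PP(T_0,T_\alpha)$-name in $\V[H]$ for a subset of $\mu_{T_\alpha}$ is itself coded by a subset of $\mu_{T_\alpha}$. By Corollary \ref{c:nosubsets} it lies in $\V$. Hence
\begin{equation}\label{e:subsets}
\mathcal P(\mu_{T_\alpha})\cap\V[G]\subseteq\V[G_\alpha].
\end{equation}
The forcing $\PP(T_0,T_\alpha)$ has size less than $\kappa$, and the ordinals $\mu_{T_\alpha}$ are cofinal in $\kappa$. So $\kappa$ remains a strong limit.
\end{proof}

\begin{lmm}\label{l:first}
If $\bs_\alpha$ is singular for every nonzero limit $\alpha<\kappa$, then $\kappa$ is the first inaccessible cardinal of $\V[G]$.
\end{lmm}
\begin{proof}
Suppose that $\delta<\kappa$ is inaccessible in $\V[G]$, and hence in $\V$. Let $\alpha$ be least with $\delta\leq\lambda_{T_\alpha}$. Then $\alpha>0$.

If $\alpha=\beta+1$, then $\chi=(\mu_{T_\beta}^+)^{\V}<\delta$. Since $\PP(T_\beta,T_\alpha)$ is just $\CC(T_\alpha,T_\beta)$, the map $\pi_{\alpha\beta}$ is generic for conditions of size less than $\chi$. Cutting $\pi_{\alpha\beta}\restriction\delta$ into intervals of length $\chi$ therefore gives $\delta$ distinct functions from $\chi$ to $\chi$. This is impossible.

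If $\alpha$ is a limit, then $\delta>\lambda_{T_{\beta+1}}\geq\sigma_\beta$ for all $\beta<\alpha$. As $\bs_\alpha$ is singular, we get $\delta>\bs_\alpha$. Given $\gamma<\gamma'<\delta$, the last block of any condition in $\PP(T_0,T_\alpha)$ can be split by a seed $s$ covering $\{\gamma,\gamma'\}$, and then $c_s(\gamma)\neq c_s(\gamma')$. So the sequences $\langle\pi_{\alpha\beta}(\gamma)\mid\beta<\alpha\rangle$, for $\gamma<\delta$, are distinct members of ${}^\alpha\bs_\alpha$. This is again impossible.
\end{proof}

\subsection{Scales}

For $\gamma\leq\lambda$, define $f_\gamma\in\gbs$ by $f_\gamma(\alpha)=\pi_{\kappa\alpha}(\gamma)$. If $\gamma<\gamma'$, we can shrink the last block of any condition so that all its seeds cover $\{\gamma,\gamma'\}$. Since each $e_s$ is increasing, this shows that $f_\gamma<^*f_{\gamma'}$.

\begin{thm}\label{t:scale}
For every regular $\theta$ with $\kappa<\theta\leq\lambda$, there is $b\in\mathcal R^+_\kappa$ in $\V[G]$ such that $\prod b$ has a scale of length $\theta$.
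\end{thm}
\begin{proof}
By (U5) and genericity, for almost all $\alpha$ the value $f_\theta(\alpha)$ is a regular cardinal of $\V$ with $\bs_\alpha<f_\theta(\alpha)<\lambda_{T_\alpha}<\sigma_\alpha$. It remains regular in $\V[G_\alpha]$ by the $\bs_\alpha^{\,+}$-c.c., and hence in $\V[G]$ by \eqref{e:subsets}. So for large enough $\alpha_0$ the function $b:\alpha\mapsto f_\theta(\alpha_0+\alpha)$ belongs to $\mathcal R^+_\kappa$. It agrees with $f_\theta$ at almost all $\alpha$. We show that $\langle f_\gamma\mid\gamma<\theta\rangle$ is cofinal below $f_\theta$. After changing each $f_\gamma$ on an initial segment, this sequence is the required scale.

Let $\dot g$ name a member of $\gbs$, and let $p\cat u$ be a condition with last block $u$. For $R$ of height $\alpha$, let $E_R$ be the dense set from Corollary \ref{c:reduce}(i) for the name of $\{\dot g(\alpha)\}$. Lemma \ref{l:capture} gives $v\leq^*u$. We may assume that every $\alpha$-seed $s$ of $v$ covers $\{\theta\}$, and that $c_s(\theta)$ is regular and above $\bs_\alpha$.

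Fix such a seed $s$. Below $(p\cat v)[s]$, the set $\{\dot g(\alpha)\}\cap\mu_{T_s}$ is given by a $\PP(T_0,T_s)$-name. By the $\bs_\alpha^{\,+}$-c.c., at most $\bs_\alpha$ ordinals below $c_s(\theta)$ are forced to be $\dot g(\alpha)$ by some extension of $(p\cat v)[s]$. Let $\xi_s<c_s(\theta)$ lie above all of them. Then $e_s(\xi_s)<\theta$.

By (U2) there is $\gamma_\alpha<\theta$ such that $e_s(\xi_s)=\gamma_\alpha$ for a.e.\ $\alpha$-seed $s$. As $\theta>\kappa$ is regular, some $\gamma<\theta$ lies above all $\gamma_\alpha$. Take $w\leq^*v$ such that, for every $\alpha$, each $\alpha$-seed $s$ of $w$ covers $\{\gamma\}$ and has $e_s(\xi_s)=\gamma_\alpha$. These seeds satisfy $\xi_s<c_s(\gamma)$. Therefore, for every intermediate level $\alpha$ of $w$,
\[
p\cat w\Vdash\ \dot g(\alpha)<\dot f_\theta(\alpha)\ \rightarrow\ \dot g(\alpha)<\dot f_\gamma(\alpha).
\]
By genericity, every $g<^*f_\theta$ in $\V[G]$ satisfies $g<^*f_\gamma$ for some $\gamma<\theta$.
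\end{proof}

\begin{lmm}\label{l:power}
If $\lambda^\kappa=\lambda$ in $\V$, then $2^\kappa=\lambda$ in $\V[G]$.
\end{lmm}
\begin{proof}
The functions $f_\gamma$ show that $2^\kappa\geq\lambda$. Let $\dot Y$ name a set $Y\subseteq\kappa$. By density, the last block of some condition in $G$ satisfies the conclusion of Lemma \ref{l:capture} for the dense sets of Corollary \ref{c:reduce}(i). Let $W\in\V$ be the set of triples $(R,c,\dot Y_x)$, where $x\in F_R$ and $c$ is the Cohen part of $x$.

For almost all $\alpha$ there is exactly one triple $(T_\alpha,c,\dot Y_x)\in W$ with $c\subseteq\pi_{\kappa\alpha}$, and then $Y\cap\mu_{T_\alpha}$ is the interpretation of $\dot Y_x$ by $G_\alpha$. Thus $W$ and $G$ determine $Y$. The set $W$ has at most $\kappa$ members, taken from a fixed set of size $\lambda^{<\kappa}$. So there are at most $(\lambda^\kappa)^{\V}=\lambda$ possibilities for $Y$.
\end{proof}

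\subsection{The Model}

It remains to choose a ground model in which $\bk$ is large. We use two standard facts.

\begin{fct}[Laver \cite{La}]\label{f:laver}
If $\sigma$ is supercompact and $\chi<\sigma$, then there is a $\chi^+$-directed closed forcing of size $\sigma$ after which $\sigma$ is supercompact, and remains so under any further ${<}\sigma$-directed closed forcing.
\end{fct}

\begin{fct}[\cite{CS}, see also \cite{BBFM}]\label{f:hechler}
Let $\nu>\kappa$ be regular. The ${<}\kappa$-support iteration of $\kappa$-Hechler forcing of length $\nu$ is ${<}\kappa$-directed closed and $\kappa^+$-c.c., has a dense subset of size at most $\nu^\kappa$, and adds a scale of length $\nu$ in $\gbs$.
\end{fct}

\begin{thm}\label{t:main}
Let $\kappa$ be the least inaccessible limit of supercompact cardinals. Let $\kappa<\nu\leq\lambda$ be regular cardinals with $\lambda^\kappa=\lambda$. Then there is a forcing extension, in which all regular cardinals from $\kappa$ on remain regular, such that:
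\begin{enumerate}
\item[(i)] $\kappa$ is the first inaccessible cardinal;
\item[(ii)] for every regular $\theta\in(\kappa,\lambda]$ there is $b\in\mathcal R^+_\kappa$ such that $\prod b$ has a scale of length $\theta$;
\item[(iii)] $\add(\Mk)=\cov(\Mk)=\kappa^+$, \ $\bk=\dk=\nu$, \ and \ $\non(\Mk)=\cof(\Mk)=2^\kappa=\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\sigma_\alpha$ be the least supercompact cardinal above $\bs_\alpha$. By the minimality of $\kappa$, the cardinal $\bs_\alpha$ is singular for every nonzero limit $\alpha<\kappa$.

We first make all $\sigma_\alpha$ indestructible, as in \cite{Ap}. At stage $\alpha$ of an iteration of length $\kappa$, use Fact \ref{f:laver} with $\sigma=\sigma_\alpha$ and $\chi=\bs_\alpha$. Take inverse limits below $\kappa$ and the direct limit at $\kappa$. The part before stage $\alpha$ has size less than $\sigma_\alpha$, so it preserves the supercompactness of $\sigma_\alpha$. The part after stage $\alpha$ is $\sigma_\alpha^+$-directed closed. Hence all $\sigma_\alpha$ end up indestructible, and $\kappa$ remains inaccessible. The iteration has size $\kappa$.

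Next, force as in Fact \ref{f:hechler}. In the resulting model every $\sigma_\alpha$ is supercompact, $\lambda^\kappa=\lambda$, and $\gbs$ has a scale of length $\nu$.

Finally, force with $\PP$ over this model. All three steps have the $\kappa^+$-c.c. Lemmas \ref{l:bounding} and \ref{l:first} give (i), and Theorem \ref{t:scale} gives (ii). By Lemma \ref{l:bounding} the scale in $\gbs$ remains a scale, so $\bk=\dk=\nu$. Lemma \ref{l:scale}, applied with $\theta=\kappa^+$ and with $\theta=\lambda$, gives $\cov(\Mk)\leq\kappa^+$ and $\non(\Mk)\geq\lambda$. Together with Lemma \ref{l:power} this proves (iii).
\end{proof}

\begin{crl}\label{c:problem}
Relative to an inaccessible limit of supercompact cardinals, it is consistent that $\kappa$ is the first inaccessible cardinal, $\cov(\Mk)<\bk$, and for some $b\in\mathcal R^+_\kappa$ we have
\[
\dk^{b,h}\leq\dk^b=\kappa^+<\dk\qquad\text{for all }h\leq b .
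\]
\end{crl}
\begin{proof}
Take $\nu>\kappa^+$ and $\theta=\kappa^+$ in Theorem \ref{t:main}, and apply Lemma \ref{l:scale}.
\end{proof}

\section{Discussion}\label{s:discussion}

Corollary \ref{c:problem} shows that the conclusion of \cite[Theorem 1.5]{Ro} can fail at a non-Mahlo cardinal. So its hypothesis $\diamondsuit_\kappa$ cannot be omitted, and $\diamondsuit_\kappa$ fails in our model.

Our function $b$ is generic, and Theorem \ref{t:main}(ii) also provides functions $b'$ with $\dk^{b'}\geq\dk$. The universal form of Ros{\l}anowski's problem therefore needs a different model.

\begin{qst}
Can the first inaccessible cardinal satisfy $\dk^b<\dk$ for all $b\in\mathcal R^+_\kappa$?
\end{qst}

We used supercompactness to find a single Cohen condition meeting all the dense sets in (U4). The construction of \cite{BZ} needs only an inaccessible limit of sufficiently strong cardinals.

\begin{qst}
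What is the consistency strength of $\cov(\Mk)<\dk$ at the first inaccessible cardinal?
\end{qst}

Finally, $\PP$ always adds a scale of length $\kappa^+$, so it cannot give any other value to $\cov(\Mk)$.

\begin{qst}
Can the first inaccessible cardinal satisfy $\kappa^+<\cov(\Mk)<\bk$?
\end{qst}

\end{document}
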